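\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{On the Bahadur-type Bound for Rank Estimators\\ in Increasing Dimensions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank estimators such as Han's maximum rank correlation maximize a discontinuous U-process. \citet{FHLZ} obtained a Bahadur-type bound and asymptotic normality for such maximizers when the number of parameters grows with the sample size. This paper gives a short, self-contained proof of their theorem, with no added assumption and no loss in the rate. First, we bound the degenerate part of the criterion through a mixed difference of the original kernel, so that the entropy of projected kernels is never needed. Second, we obtain every uniform bound from one elementary lemma that requires a single exponential moment. Third, we replace the uniform quadratic approximation of the criterion by one deterministic inequality, which yields both the rate of convergence and a somewhat sharper Bahadur-type bound.
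\end{abstract}

Keywords: Bahadur representation, chaining, rank correlation, U-processes.

JEL Codes: C14, C55.

\section{Introduction}

\subsection{The General Set-up, Motivation, and Main Results}

Consider independent observations $Z_1,\ldots,Z_n\in\RR^m$ with a common law, and a class $\cF=\{f_\theta:\theta\in\Theta\subset\RR^p\}$ of kernels on $\RR^m\times\RR^m$ that need be neither symmetric nor continuous. The law, the class, and the dimensions $m$ and $p$ may all change with $n$. We are interested in a maximizer
\begin{equation}\label{eq:est}
\hat\theta_n\in\argmax_{\theta\in\Theta}\Gamma_n(\theta),\qquad
\Gamma_n(\theta):=\UU_nf_\theta:=\frac1{n(n-1)}\sum_{i\ne j}f_\theta(Z_i,Z_j),
\end{equation}
which estimates the maximizer $\theta_0$ of $\Gamma(\theta):=\EE\Gamma_n(\theta)$. The rank estimators of \citet{Han}, \citet{CS}, and \citet{KT} have this form.

\citet{FHLZ}, hereafter FHLZ, developed the asymptotic theory of \eqref{eq:est} for bounded classes whose VC-dimension $\nu$ may grow. Their main result, Theorem 2.4, is a Bahadur-type bound. It compares $\hat\theta_n$ with its linear approximation $\theta_n^*$, defined in \eqref{eq:star} below:
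\begin{equation}\label{eq:FHLZ}
\|\hat\theta_n-\theta_n^*\|^2=O_\PP\Big\{\frac{(\nu\vee p)^{5/2}}{n^{3/2}}+\frac{\log(1/\eta_n)\,\eta_n^{1/2}\,\nu}{n}\Big\}.
\end{equation}
Here $\eta_n$ is the larger of $\sqrt{\nu/n}$ and a local bound on the variance of the degenerate part of $f_\theta$. When the rate in \eqref{eq:FHLZ} is $o(1/n)$, the theorem also asserts that linear contrasts of $\hat\theta_n$ are asymptotically normal.

We give a short proof of both assertions. On the way we reprove the maximal inequality, the consistency theorem, and the rate theorem of FHLZ. Our Theorems \ref{thm:max}--\ref{thm:main} are numbered like theirs and imply theirs. The only result quoted from empirical process theory is the textbook bound on the covering numbers of a VC class.

\subsection{The Generalized Regression Model and Han's MRC}\label{sec:han}

In the leading example, $Z=(Y,X)$ with $X\in\RR^{p+1}$, and $Y$ is an unknown monotone function of an index $X^\top\beta_0$ and an independent error. The scale is fixed by writing $\beta=(1,\theta^\top)^\top$. The maximum rank correlation (MRC) estimator of \citet{Han} maximizes the number of pairs that $Y$ and $X^\top\beta$ put in the same order. It is therefore \eqref{eq:est} with
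\begin{equation}\label{eq:rank}
f_\theta(z_1,z_2)=\omega(z_1,z_2)\big[\ind\{(x_1-x_2)^\top\beta>0\}-\ind\{(x_1-x_2)^\top\beta_0>0\}\big]
\end{equation}
and $\omega(z_1,z_2)=\ind(y_1>y_2)$. This kernel is a step function of $\theta$, and can become smooth only after one observation is integrated out.

\subsection{A Brief Review of Related Works and the Simplification}

The theory for fixed $p$ is due to \citet{Sh93,Sh94}. It starts from the decomposition of \citet{Ho48},
\begin{equation}\label{eq:hoeff}
\Gamma_n(\theta)=\Gamma(\theta)+\PP_n\zeta_\theta+\UU_nh_\theta,
\end{equation}
in which $\PP_n$ is the empirical measure and
\begin{align*}
\tau_\theta(z)&:=\EE f_\theta(z,Z)+\EE f_\theta(Z,z),\qquad \zeta_\theta(z):=\tau_\theta(z)-2\Gamma(\theta),\\
h_\theta(z_1,z_2)&:=f_\theta(z_1,z_2)-\EE f_\theta(z_1,Z)-\EE f_\theta(Z,z_2)+\Gamma(\theta).
\end{align*}
The first two terms of \eqref{eq:hoeff} are smooth in $\theta$. The third is degenerate: $\EE h_\theta(z,Z)=\EE h_\theta(Z,z)=0$ for every $z$. M-estimators with a growing number of parameters were studied by \citet{Hu73}, \citet{Po88}, \citet{HS}, and \citet{Sp12}, among others. FHLZ joined these two lines of work, and theirs is the only proof of \eqref{eq:FHLZ} that we know of.

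Their proof bounds the degenerate term by Theorem 6 of \citet{NP}. This calls for entropy bounds on the integrated kernels in $h_\theta$. It also leaves a U-process with kernel $h_\theta^2$ to be estimated, which takes a second Hoeffding decomposition and a second use of the same theorem. Consistency comes from a variant of the almost sure uniform law in Theorem 7 of \citet{NP}, and the smooth term is controlled by Theorem A.3 of \citet{Sp13}. Finally, $\Gamma_n$ is approximated uniformly by a quadratic function, once for the rate and once more for \eqref{eq:FHLZ}. One could instead treat the degenerate term by the general inequalities of \citet{CK}, but these rest on the theory in \citet{dlPG} and leave the other steps in place.

Three observations let us do without these theorems.
\begin{enumerate}
\item[(1)] A mixed difference in the two arguments of a kernel annihilates functions of one argument. Hence $f_\theta$ and $h_\theta$ have the \emph{same} mixed difference. We read its entropy from $f_\theta$ and its variance from $h_\theta$. No entropy bound for $h_\theta$ and no second decomposition is needed.
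\item[(2)] If the covering numbers of an index set are at most $(e/\delta)^v$, chaining needs only one exponential moment of each increment, and that moment may be as large as $e^v$. After rescaling, the linear, quadratic, and vector-valued processes in the problem all satisfy this one condition.
\item[(3)] Since $\Gamma$ is strongly concave near $\theta_0$, it can be expanded about $\theta_n^*$ rather than $\theta_0$. The inequality $\Gamma_n(\hat\theta_n)\ge\Gamma_n(\theta_n^*)$ then bounds $\|\hat\theta_n-\theta_n^*\|$ directly. The bound gives the rate when used on a fixed ball, and \eqref{eq:FHLZ} when used on a shrinking one.
\end{enumerate}

What is new here is this arrangement. The individual devices are known. Symmetrization by a four-term difference and the Gaussian comparison in Lemma \ref{lem:signs} are used by \citet{NP}. Lemma \ref{lem:chain} is a form of the chaining argument of \citet{Pi83}. The averaging in Lemma \ref{lem:ulln} is due to \citet{Ho63}; \citet{CLV} apply it to U-processes, and \citet{CK} use it to control a random radius, as we do. The gradient process in Lemma \ref{lem:smooth} is that of \citet{Sp13}, and the comparison with $\theta_n^*$ appears in \citet{Sh93} and FHLZ. Lemma \ref{lem:det} is a stability estimate of a kind familiar in optimization \citep{BS}. \citet{Ku18} develops deterministic inequalities in the same spirit for smooth M-estimators.

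\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The closed ball of radius $r$ about $\theta_0$ is $\cB(r)$. The gradient and Hessian in $\theta$ are $\nabla$ and $\nabla^2$, and $Z$ is a generic observation. For a kernel $k$, $\EE k$ is its mean at two independent observations. A constant is \emph{absolute} if it does not depend on $n$, and hence not on $m$, $p$, or $\nu$. The letter $C$ denotes absolute constants and may change from line to line. Like FHLZ, we take the existence of $\hat\theta_n$ and the measurability of maximizers and suprema for granted.

\subsection{Paper Organization}

Section \ref{sec:theory} states the maximal inequality and the main results. Section \ref{sec:rank} specializes them to rank estimators. Complete proofs follow the concluding remarks, in the appendix.

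\section{Asymptotic Theory for the M-estimator}\label{sec:theory}

We keep the standing conditions of FHLZ. The class $\cF$ is VC-subgraph, with VC-dimension at most $\nu$ for some $\nu\ge1$. It is bounded by an absolute constant, and $f_{\theta_0}\equiv0$. Dividing the kernels by their bound affects only absolute constants, so we take $|f_\theta|\le1$. Throughout, $n\ge2$.

\subsection{A Maximal Inequality for Degenerate U-processes}

\begin{theorem}\label{thm:max}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\EE\sup_{\theta\in\Theta}|\UU_nh_\theta|\le C\nu/n$.
\item[(ii)] If $\Theta_0\subset\Theta$ and $\sqrt{\nu/n}\vee\sup_{\theta\in\Theta_0}\EE h_\theta^2\le\eta\le1$, then
\[
\EE\sup_{\theta\in\Theta_0}|\UU_nh_\theta|\le\frac{C\log(e/\eta)\,\eta^{1/2}\,\nu}{n}.
\]
\end{enumerate}
\end{theorem}

When $\Theta_0$ is a shrinking ball and $\eta\to0$, part (ii) is the moment bound in Theorem 2.1 of FHLZ. Their accompanying bound in probability follows by Markov's inequality: the supremum is at most $\eta^{1/4}\nu/n$ with probability tending to one.

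\subsection{Main Results}

Consistency requires only that the maximum of $\Gamma$ be well separated. Note that $\Gamma(\theta_0)=0$.

\begin{assumption}\label{ass:id}
There is an absolute constant $r_0>0$ with $\cB(r_0)\subset\Theta$. For each fixed $r\in(0,r_0)$ there is an absolute constant $\xi(r)>0$ such that $\Gamma(\theta)\le-\xi(r)$ whenever $\|\theta-\theta_0\|\ge r$.
\end{assumption}

\begin{theorem}\label{thm:cons}
Under Assumption \ref{ass:id}, $\nu/n\to0$ implies $\|\hat\theta_n-\theta_0\|=o_\PP(1)$.
\end{theorem}

The remaining results need smoothness of $\tau_\theta$. Put
\[
V(\theta):=\tfrac12\EE\nabla^2\tau_\theta(Z),\qquad V:=V(\theta_0),\qquad
\Delta:=\EE\big\{\nabla\tau_{\theta_0}(Z)\nabla\tau_{\theta_0}(Z)^\top\big\}.
\]

\begin{assumption}\label{ass:smooth}
There are positive absolute constants $c_{\min},c_{\max},c_1,d_{\min},\nu_0,\ell_0$ such that the following hold for $\theta\in\cB(r_0)$.
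\begin{enumerate}
\item[(i)] For every $z$, $\tau_\theta(z)$ and $\zeta_\theta(z)$ are twice differentiable in $\theta$.
\item[(ii)] The eigenvalues of $-V$ lie in $[c_{\min},c_{\max}]$.
\item[(iii)] $\|V(\theta)-V\|\le(c_{\min}/2)\wedge(c_1p\|\theta-\theta_0\|)$.
\item[(iv)] The eigenvalues of $\Delta$ are at least $d_{\min}$.
\item[(v)] $\log\EE\exp\{\lambda u^\top\nabla^2\zeta_\theta(Z)u'\}\le\nu_0^2\lambda^2/2$ for all unit vectors $u,u'$ and all $|\lambda|\le\ell_0$.
\end{enumerate}
\end{assumption}

These conditions follow from Assumptions 1 and 3 of FHLZ. Part (i) spells out the differentiability that their Hessian notation and Taylor expansions presuppose. In place of (iii), they bound the normalized difference $\|(-V)^{-1/2}\{V(\theta)-V\}(-V)^{-1/2}\|$ on each $\cB(r)$ by a number $\rho(r)<\{c_{\min}/(11c_{\max})\}\wedge Cpr$. This gives $\|V(\theta)-V\|\le c_{\max}\rho(\|\theta-\theta_0\|)$, and hence (iii). Their Assumption 2, on the continuity of $\Gamma$ and $f_\theta$, is not needed.

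\begin{theorem}\label{thm:rate}
Under Assumptions \ref{ass:id} and \ref{ass:smooth}, $(\nu\vee p)/n\to0$ implies
\[
\|\hat\theta_n-\theta_0\|^2=O_\PP\{(\nu\vee p)/n\}.
\]
\end{theorem}

The main theorem concerns the linear approximation
\begin{equation}\label{eq:star}
\theta_n^*:=\theta_0-V^{-1}\PP_n\nabla\tau_{\theta_0}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:id} and \ref{ass:smooth} hold and let $(\nu\vee p)/n\to0$. Let $\epsilon_n\to0$ be such that, for each fixed $c>0$,
\[
\sup\big\{\EE h_\theta^2:\theta\in\cB\big(c\sqrt{(\nu\vee p)/n}\big)\big\}=O(\epsilon_n),
\]
and put $\eta_n:=\sqrt{\nu/n}\vee\epsilon_n$.
\begin{enumerate}
\item[(i)] The bound \eqref{eq:FHLZ} holds. More precisely,
\begin{equation}\label{eq:main}
\|\hat\theta_n-\theta_n^*\|^2=O_\PP\Big\{\Big(\frac pn\wedge\frac{p^4}{n^2}\Big)+\frac{p(\nu\vee p)}{n^2}+\frac{\log(1/\eta_n)\,\eta_n^{1/2}\,\nu}{n}\Big\}.
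\end{equation}
\item[(ii)] If also $(\nu\vee p)^{5/2}/n^{1/2}\to0$ and $\log(1/\eta_n)\eta_n^{1/2}\nu\to0$, then for every sequence of nonzero vectors $\gamma\in\RR^p$,
\[
\frac{\sqrt n\,\gamma^\top(\hat\theta_n-\theta_0)}{(\gamma^\top V^{-1}\Delta V^{-1}\gamma)^{1/2}}\Rightarrow N(0,1).
\]
\end{enumerate}
\end{theorem}

The scaling conditions of FHLZ include $\eta_n\to0$ and $(\nu\vee p)^{5/2}/n^{3/2}\to0$, which imply $\epsilon_n\to0$ and $(\nu\vee p)/n\to0$. Theorem \ref{thm:main} therefore contains their Theorem 2.4. Since the law of the data changes with $n$, part (ii) needs a Lindeberg-type condition. FHLZ leave this point implicit, and Lemma \ref{lem:smooth}(i) derives such a condition from the assumptions.

\section{Asymptotic Properties of Rank Estimators}\label{sec:rank}

Consider the kernel \eqref{eq:rank} with any weight $|\omega|\le1$ that does not depend on $\theta$. Besides Han's MRC, this covers the estimator of \citet{CS}, where $\omega$ is a bounded monotone function of $y_1$. It also covers that of \citet{KT}, where $\omega$ indicates that the second observed duration is uncensored and shorter than the first. Let $\tilde X$ consist of the last $p$ coordinates of $X$. The next condition combines Assumptions 5 and 6 of FHLZ.

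\begin{assumption}\label{ass:design}
The second moments of the coordinates of $\tilde X$, and the conditional density of $X^\top\beta_0$ given $\tilde X$, are bounded by an absolute constant.
\end{assumption}

\begin{corollary}\label{cor:rank}
Let $f_\theta$ be given by \eqref{eq:rank}, and let Assumptions \ref{ass:id} and \ref{ass:smooth} hold.
\begin{enumerate}
\item[(i)] If $p/n\to0$, then $\|\hat\theta_n-\theta_0\|^2=O_\PP(p/n)$.
\item[(ii)] If Assumption \ref{ass:design} holds and $p^2/n\to0$, then
\[
\|\hat\theta_n-\theta_n^*\|^2=O_\PP\Big\{\Big(\frac pn\wedge\frac{p^4}{n^2}\Big)+\frac{\log(n/p^2)\,p^{3/2}}{n^{5/4}}\Big\}.
\]
If moreover $\log(n/p^2)p^{3/2}/n^{1/4}\to0$, the normal limit in Theorem \ref{thm:main}(ii) holds.
\end{enumerate}
\end{corollary}

The second term in (ii) dominates when $p=O(n^{3/10})$, which includes the whole range of the normal limit. The corresponding corollaries of FHLZ display only that term. We retain the first because neither their general theorem nor ours removes it for larger $p$.

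\section*{Concluding Remarks}

The Bahadur-type bound of FHLZ follows from one chaining lemma and one deterministic inequality. The VC property enters only through covering numbers, so the proof applies without change to any bounded class whose subclasses obey the same covering bound. We have not revisited the covariance estimator of FHLZ or their kernel-weighted example, and we do not claim that \eqref{eq:main} is optimal.

\appendix
\section{Appendix}

\subsection{Additional Notation}

We translate $\Theta$ so that $\theta_0=0$. Let $\sigma=(\sigma_i)$ be a vector of independent uniform signs, independent of everything else. Let $H(x):=x\log(e/x)$, with $H(0)=0$. For $0<r\le r_0$ put
\[
G(r):=\sup_{\theta\in\cB(r)}\|\PP_n\nabla\zeta_\theta-\PP_n\nabla\zeta_0\|,\qquad
D(r):=\sup_{\theta\in\cB(r)}|\UU_nh_\theta|.
\]

A $\delta$-net of a set $T$ is a subset of $T$ that comes within distance $\delta$ of every point of $T$. We say that $T$ has \emph{order} $v$ if, for each $\delta\in(0,1]$, it has a $\delta$-net with at most $(e/\delta)^v$ points. A class of functions has order $v$ if its members take values in $[-1,1]$ and it has order $v$ in $L_2(Q)$ for every finitely supported probability measure $Q$. We use two standard covering bounds.
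\begin{enumerate}
\item[(N1)] By comparison of volumes, every subset of the unit ball of $\RR^p$ has a $\delta$-net with at most $(3/\delta)^p$ points, for $0<\delta\le1$.
\item[(N2)] For $0<\delta<1$ and any probability measure $Q$, a VC-subgraph class of $[-1,1]$-valued functions with VC-index $J$ is covered by $KJ(16e)^J\delta^{-2(J-1)}$ balls of radius $\delta$ in $L_2(Q)$, where $K$ is universal \citep[Theorem 2.6.7]{vdVW}.
\end{enumerate}
Apply (N2) with $J\le\nu+1$ and radius $\delta/2$, and move the centers into the class. This shows that every subclass of $\cF$ has order $v=C\nu$, where we may take $v\ge2$.

\subsection{Proofs in Section \ref{sec:theory}}

\subsubsection{Some Auxiliary Lemmas}

\begin{lemma}\label{lem:chain}
Let $T$ be a subset of a Euclidean space, of order $v$, with $\|t\|\le R\le1$ on $T$. Let $\Lambda$ be a random continuous map from $T\cup\{0\}$ to a Euclidean space such that
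\[
\EE\exp\frac{\|\Lambda(s)-\Lambda(t)\|}{\|s-t\|}\le e^v\qquad\text{for all distinct }s,t\in T\cup\{0\}.
\]
Then $\EE\sup_{t\in T}\|\Lambda(t)-\Lambda(0)\|\le18\,vH(R)$.
\end{lemma}

\begin{proof}
We may assume $R>0$. For $j\ge1$ fix a $2^{-j}R$-net of $T$ with at most $N_j:=(2^je/R)^v$ points. Let $t_j$ be a point of this net nearest to $t$, and let $t_0=0$. As $t$ varies, $(t_j,t_{j-1})$ takes at most $N_j^2$ values, and $\|t_j-t_{j-1}\|\le a_j:=3\cdot2^{-j}R$. Jensen's inequality gives $\EE\max_iY_i\le\log\sum_i\EE e^{Y_i}$ for any finite family of random variables. Therefore
\[
\EE\sup_{t\in T}\|\Lambda(t_j)-\Lambda(t_{j-1})\|\le a_j\log(N_j^2e^v)=a_jv\{1+2j\log2+2\log(e/R)\}.
\]
Since $\Lambda(t_j)\to\Lambda(t)$, summing over $j$ gives the bound $3vR\{1+4\log2+2\log(e/R)\}\le18\,vH(R)$.
\end{proof}

\begin{lemma}\label{lem:signs}
If a square matrix $A$ has zero diagonal and $\|A\|_F\le1$, then $\EE\exp\{|\sigma^\top A\sigma|/(2\pi)\}\le e$.
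\end{lemma}

\begin{proof}
Replacing $A$ by $(A+A^\top)/2$, we may assume it is symmetric. Its eigenvalues then satisfy $\sum\lambda_i=0$ and $\sum\lambda_i^2\le1$. Let $g$ be a standard Gaussian vector with signs $\sigma$, so that $\EE(g^\top Ag\mid\sigma)=(2/\pi)\sigma^\top A\sigma$. By Jensen's inequality and the bound $-\log(1-x)\le x+x^2$ for $|x|\le1/2$,
\[
\EE e^{\sigma^\top A\sigma/(2\pi)}\le\EE e^{g^\top Ag/4}=\prod_i(1-\lambda_i/2)^{-1/2}\le e^{1/8}.
\]
Add the same bound for $-A$, and note that $2e^{1/8}\le e$.
\end{proof}

\begin{lemma}\label{lem:ulln}
For independent and identically distributed observations in any space, and any class $\cK$ of kernels of order $v\ge2$, we have $\EE\sup_{k\in\cK}|\UU_nk-\EE k|\le C\sqrt{v/n}$.
\end{lemma}

\begin{proof}
Let $q=\lfloor n/2\rfloor$ and $k_i=k(Z_{2i-1},Z_{2i})$. The statistic $\UU_nk$ is the average of $q^{-1}\sum_{i\le q}k_i$ over all permutations of the sample. Hence
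\[
\EE\sup_k|\UU_nk-\EE k|\le\EE\sup_k\Big|\frac1q\sum_{i\le q}(k_i-\EE k)\Big|\le2\,\EE\sup_k\Big|\frac1q\sum_{i\le q}\sigma_ik_i\Big|.
\]
The last step is the usual symmetrization: replace $\EE k$ by an independent copy of $k_i$ and exchange the two at random. Given the data, the vectors $t=(k_i)_{i\le q}/\sqrt q$ form a set of order $v$ in the unit ball. For a unit vector $u$, the inequality $\cosh x\le e^{x^2/2}$ gives $\EE\exp(\sqrt v\,|\sigma^\top u|)\le2e^{v/2}\le e^v$. So Lemma \ref{lem:chain} applies to $\Lambda(t)=\sqrt v\,\sigma^\top t$ with $R=1$, and bounds the right side by $36\sqrt{v/q}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Under Assumptions \ref{ass:id} and \ref{ass:smooth}, $\nabla^2\Gamma(\theta)=V(\theta)$ on $\cB(r_0)$ and $\nabla\tau_0=\nabla\zeta_0$. Moreover:
\begin{enumerate}
\item[(i)] For every unit vector $u$, the variable $u^\top\nabla\tau_0(Z)$ has mean zero and third absolute moment at most $C$. Consequently $\EE\|\theta_n^*\|^2\le Cp/n$.
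\item[(ii)] If $p\le n$ and $0<r\le r_0$, then $\EE G(r)\le Cr\sqrt{p/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption \ref{ass:smooth}(v), used with both signs of $\lambda$, shows that $u^\top\nabla^2\zeta_\theta(Z)u'$ has mean zero and third absolute moment at most $C$. Since $2\Gamma(\theta)=\tau_\theta-\zeta_\theta$, it follows that $\nabla^2\Gamma(\theta)=V(\theta)$. Since $0$ is an interior maximizer, $\nabla\Gamma(0)=0$ and $\nabla\tau_0=\nabla\zeta_0$. By Fubini's theorem, $\nabla^2\zeta_\theta(Z)$ is almost surely integrable along any fixed segment, so the fundamental theorem of calculus applies to $\nabla\zeta_\theta(Z)$ on that segment.

(i) As $\zeta_0=0$, Taylor's formula reads
\[
r_0\,u^\top\nabla\zeta_0(Z)=\zeta_{r_0u}(Z)-\int_0^{r_0}(r_0-a)\,u^\top\nabla^2\zeta_{au}(Z)u\,da.
\]
Both terms on the right have mean zero. The first is bounded by $4$, and the second has $L_3$-norm at most $C$ by Minkowski's inequality. Summing the variances of the coordinates gives $\EE\|\PP_n\nabla\tau_0\|^2\le Cp/n$, and $\|V^{-1}\|\le1/c_{\min}$.

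(ii) Put $\lambda=(\ell_0\wedge\nu_0^{-1})\sqrt{p/n}$ and $\Lambda(t)=\lambda n\,\PP_n\nabla\zeta_{rt}/(2r)$ for $\|t\|\le1$. For $s\ne t$ and a unit vector $u$,
\[
Y_u:=\frac{2u^\top\{\Lambda(s)-\Lambda(t)\}}{\|s-t\|}=\int_0^1\lambda\sum_{i=1}^nu^\top\nabla^2\zeta_{rt+ar(s-t)}(Z_i)\frac{s-t}{\|s-t\|}\,da.
\]
Jensen's inequality, independence, and Assumption \ref{ass:smooth}(v) give $\EE e^{Y_u}\le e^{n\nu_0^2\lambda^2/2}\le e^{p/2}$. Let $u$ run over a $\frac12$-net of the unit sphere with at most $6^p$ points. Then $\|x\|\le2\max_uu^\top x$ for every $x\in\RR^p$, so
\[
\EE\exp\frac{\|\Lambda(s)-\Lambda(t)\|}{\|s-t\|}\le\sum_u\EE e^{Y_u}\le6^pe^{p/2}\le e^{3p}.
\]
The unit ball has order $3p$ by (N1). Lemma \ref{lem:chain} with $R=1$ gives $\lambda n\,\EE G(r)/(2r)\le54p$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:det}
Let Assumptions \ref{ass:id} and \ref{ass:smooth} hold and let $0<r\le r_0$. Whenever $\hat\theta_n$ and $\theta_n^*$ both lie in $\cB(r)$,
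\begin{equation}\label{eq:det}
\|\hat\theta_n-\theta_n^*\|^2\le C\big\{\big(\|\theta_n^*\|^2\wedge p^2\|\theta_n^*\|^4\big)+G(r)^2+D(r)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\hat\theta_n-\theta_n^*$. By Assumption \ref{ass:smooth}(ii) and (iii), the eigenvalues of $\nabla^2\Gamma$ are at most $-c_{\min}/2$ on $\cB(r)$. Also $\PP_n\nabla\zeta_0=-V\theta_n^*$. The increments of the three terms in \eqref{eq:hoeff} therefore satisfy
\begin{align*}
\Gamma(\hat\theta_n)-\Gamma(\theta_n^*)&\le w^\top\nabla\Gamma(\theta_n^*)-c_{\min}\|w\|^2/4,\\
\PP_n\zeta_{\hat\theta_n}-\PP_n\zeta_{\theta_n^*}&\le-w^\top V\theta_n^*+G(r)\|w\|,\\
\UU_nh_{\hat\theta_n}-\UU_nh_{\theta_n^*}&\le2D(r),
\end{align*}
the first by Taylor's formula and the second by the mean value theorem. The left sides add up to $\Gamma_n(\hat\theta_n)-\Gamma_n(\theta_n^*)\ge0$. Writing $b:=\|\nabla\Gamma(\theta_n^*)-V\theta_n^*\|$, we get
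\[
c_{\min}\|w\|^2/4\le\{b+G(r)\}\|w\|+2D(r),
\]
and so $\|w\|^2\le C\{b^2+G(r)^2+D(r)\}$. Finally, $\nabla\Gamma(0)=0$ and Assumption \ref{ass:smooth}(iii) give
\[
b\le\|\theta_n^*\|\sup_{0\le a\le1}\|V(a\theta_n^*)-V\|\le C\big(\|\theta_n^*\|\wedge p\|\theta_n^*\|^2\big).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:max}}

\begin{proof}
All suprema below are over $\theta\in\Theta_0$, with $\Theta_0=\Theta$ for part (i). Let $(Z_i')$ be an independent copy of the sample and put $\bar Z_i=(Z_i,Z_i')$. Define the mixed difference
\begin{equation}\label{eq:k}
k_\theta(\bar z_1,\bar z_2):=\tfrac14\big\{f_\theta(z_1,z_2)-f_\theta(z_1,z_2')-f_\theta(z_1',z_2)+f_\theta(z_1',z_2')\big\}.
\end{equation}
U-statistics involving $k_\theta$ are computed from $\bar Z_1,\ldots,\bar Z_n$.

\emph{Step 1: the entropy comes from $f_\theta$.} Given a law $Q$ for $(\bar z_1,\bar z_2)$, let $Q'$ be the average of the laws of the four pairs in \eqref{eq:k}. By convexity of the square, $\|k_\theta-k_{\theta'}\|_{L_2(Q)}\le\|f_\theta-f_{\theta'}\|_{L_2(Q')}$. Hence $\{k_\theta:\theta\in\Theta_0\}$ has order $v=C\nu$. So does $\{k_\theta^2/2:\theta\in\Theta_0\}$, because $x\mapsto x^2/2$ is $1$-Lipschitz on $[-1,1]$.

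\emph{Step 2: the variance comes from $h_\theta$.} The difference $f_\theta-h_\theta$ is a sum of functions of one argument, so \eqref{eq:k} also holds with $h_\theta$ in place of $f_\theta$. Convexity of the square and degeneracy of $h_\theta$ then give, respectively,
\begin{equation}\label{eq:kh}
\EE k_\theta^2\le\EE h_\theta^2,\qquad \UU_nh_\theta=4\,\EE(\UU_nk_\theta\mid Z_1,\ldots,Z_n).
\end{equation}

\emph{Step 3: chaining.} Let $N=n(n-1)$, and let $A_\theta$ be the matrix with zero diagonal and off-diagonal entries $k_\theta(\bar Z_i,\bar Z_j)/\sqrt N$. Exchange $Z_i$ and $Z_i'$ for every $i$ with $\sigma_i=-1$. This preserves the joint law of the data and multiplies the $(i,j)$ entry by $\sigma_i\sigma_j$. By \eqref{eq:kh} and Jensen's inequality,
\[
\EE\sup|\UU_nh_\theta|\le4\,\EE\sup|\UU_nk_\theta|=4N^{-1/2}\,\EE\sup|\sigma^\top A_\theta\sigma|.
\]
Condition on $\bar Z_1,\ldots,\bar Z_n$. By Step 1, the set $\{A_\theta\}$ has order $v$ in the Frobenius norm, and
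\[
R:=\sup\|A_\theta\|_F=\big(\sup\UU_nk_\theta^2\big)^{1/2}\le1.
\]
By Lemma \ref{lem:signs}, we may apply Lemma \ref{lem:chain} to $\Lambda(A)=\sigma^\top A\sigma/(2\pi)$. Thus
\[
\EE\sup|\UU_nh_\theta|\le\frac{C\nu}{n}\,\EE H(R).
\]
Part (i) follows because $H\le1$ on $[0,1]$. For part (ii), \eqref{eq:kh} and Lemma \ref{lem:ulln}, applied to $\{k_\theta^2/2\}$, give
\[
\EE R^2\le\sup\EE h_\theta^2+C\sqrt{\nu/n}\le C\eta.
\]
The concave function $H$ lies below its tangent at $\eta^{1/2}$, that is, $H(x)\le\eta^{1/2}+\frac12x\log(1/\eta)$. Hence $\EE H(R)\le C\eta^{1/2}\log(e/\eta)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:cons}}

\begin{proof}
Fix $r\in(0,r_0)$. If $\|\hat\theta_n\|\ge r$, then $\Gamma(\hat\theta_n)\le-\xi(r)$, whereas $\Gamma_n(\hat\theta_n)\ge\Gamma_n(0)=0$. So $\sup_\Theta|\Gamma_n-\Gamma|\ge\xi(r)$. By Lemma \ref{lem:ulln} and Markov's inequality, this has probability at most $C\sqrt{\nu/n}/\xi(r)\to0$.
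\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}}

\begin{proof}
By Lemma \ref{lem:smooth}(i), $\|\theta_n^*\|^2=O_\PP(p/n)$. Together with Theorem \ref{thm:cons}, this puts $\theta_n^*$ and $\hat\theta_n$ in $\cB(r_0)$ with probability tending to one. Lemma \ref{lem:smooth}(ii) gives $G(r_0)^2=O_\PP(p/n)$, and Theorem \ref{thm:max}(i) gives $D(r_0)=O_\PP(\nu/n)$. By \eqref{eq:det} with $r=r_0$, we have $\|\hat\theta_n-\theta_n^*\|^2=O_\PP\{(\nu\vee p)/n\}$. The triangle inequality finishes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) Fix $\alpha>0$. By Theorem \ref{thm:rate} and Lemma \ref{lem:smooth}(i), there is a $c>0$ with the following property. For large $n$, the radius $r_n:=c\sqrt{(\nu\vee p)/n}$ is at most $r_0$, and $\cB(r_n)$ contains both $\hat\theta_n$ and $\theta_n^*$ with probability at least $1-\alpha$. On this event use \eqref{eq:det} again, now with $r=r_n$. Its three terms satisfy
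\begin{align*}
\|\theta_n^*\|^2\wedge p^2\|\theta_n^*\|^4&=O_\PP\{(p/n)\wedge(p^4/n^2)\}&&\text{by Lemma \ref{lem:smooth}(i),}\\
G(r_n)^2&=O_\PP\{p(\nu\vee p)/n^2\}&&\text{by Lemma \ref{lem:smooth}(ii),}\\
D(r_n)&=O_\PP\{\log(1/\eta_n)\eta_n^{1/2}\nu/n\}&&\text{by Theorem \ref{thm:max}(ii).}
\end{align*}
In the last line, $\eta$ is taken to be $\eta_n$ times a sufficiently large constant depending on $c$; this is at most one for large $n$. Since $\alpha$ is arbitrary, \eqref{eq:main} follows. A minimum is at most the geometric mean, so $(p/n)\wedge(p^4/n^2)\le p^{5/2}/n^{3/2}$. Also $p(\nu\vee p)/n^2\le(\nu\vee p)^{5/2}/n^{3/2}$. This proves \eqref{eq:FHLZ}.

(ii) Rescale $\gamma$ by a positive factor so that $u:=-V^{-1}\gamma$ is a unit vector. Then $\|\gamma\|\le c_{\max}$ and $s^2:=u^\top\Delta u\ge d_{\min}$, and the statistic in question equals
\[
\frac1{s\sqrt n}\sum_{i=1}^nu^\top\nabla\tau_0(Z_i)+\frac{\sqrt n\,\gamma^\top(\hat\theta_n-\theta_n^*)}{s}.
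\]
The second term is $o_\PP(1)$ by \eqref{eq:FHLZ}. By Lemma \ref{lem:smooth}(i), the first is a sum of independent centered variables with total variance one, whose third absolute moments add up to at most $C/\sqrt n$. It converges in law to $N(0,1)$ by Lyapunov's central limit theorem.
\end{proof}

\subsection{Proofs in Section \ref{sec:rank}}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Whether a given point $(z_1,z_2,t)$ lies in the subgraph of $f_\theta$ depends on $\theta$ only through $\ind\{(x_1-x_2)^\top\beta>0\}$. A set shattered by the subgraphs thus yields equally many vectors shattered by homogeneous half-spaces of $\RR^{p+1}$. Such vectors are linearly independent, so we may take $\nu=p+1$. Part (i) follows from Theorem \ref{thm:rate}.

For part (ii), note that $h_\theta$ is an orthogonal projection of $f_\theta$ in $L_2$. With $X_1,X_2$ the covariate vectors of two observations,
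\[
\EE h_\theta^2\le\EE f_\theta^2\le\PP\big\{|(X_1-X_2)^\top\beta_0|\le|(\tilde X_1-\tilde X_2)^\top(\theta-\theta_0)|\big\}.
\]
Condition on $\tilde X_1$ and $X_2$ and use Assumption \ref{ass:design}. The probability is then seen to be at most $C\,\EE|(\tilde X_1-\tilde X_2)^\top(\theta-\theta_0)|\le C\sqrt p\,\|\theta-\theta_0\|$. So Theorem \ref{thm:main} applies with $\epsilon_n=p/\sqrt n$ and $\epsilon_n\le\eta_n\le2\epsilon_n$. The middle term of \eqref{eq:main} is at most twice the first, which gives the stated bound. The last scaling condition forces $p^6/n\to0$, so both conditions of Theorem \ref{thm:main}(ii) hold.
\end{proof}

\end{document}
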